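\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title[A Shapovalov form model for tensor product multiplicities]{A Shapovalov form model for tensor product multiplicities and Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple Lie algebra, we realize the multiplicities of $V(\nu)$ in all tensor products $V(\lambda)\otimes V(\mu)$ with a given sum $\lambda+\mu$ as ranks of restrictions of a single Shapovalov form. We also prove the inequalities conjectured by Chari, Fourier, and Sagaki in all symmetrizable Kac-Moody types under explicit conditions on $\lambda+\mu-\nu$. The conjecture itself is not settled here.
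\end{abstract}

\maketitle

\section{Introduction}

The decomposition of a tensor product of two irreducible highest weight modules is a classical topic in Lie theory. Each multiplicity can be computed from crystal bases \cite{K93,K95} or from the path model \cite{L95}. It is much harder to compare the multiplicities in two different tensor products, since the sets being counted usually have no evident relation to each other.

One expects that $V(\lambda)\otimes V(\mu)$ grows when $\lambda$ and $\mu$ are moved toward each other with their sum held fixed. This expectation goes back to Okounkov \cite{O03}. In type $A$, several cases were proved by Lam, Postnikov, and Pylyavskyy \cite{LPP07}, and their general conjecture, recorded in \cite{DP07}, is now a theorem of Speyer \cite{S26}. Le and Nguyen \cite{LN26} extended Speyer's theorem to skew shapes and to the classical types in the stable range.

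For an arbitrary simple Lie algebra, the precise conjecture is due to Chari, Fourier, and Sagaki \cite{CFS14}. They proved it for $\mathfrak{sl}_3$ and for multiples of a minuscule weight. Biswal and Gaussent \cite{BG25} proved it when, in both pairs, $\lambda+w\mu$ is dominant for every $w$ in the Weyl group. Related questions in affine type are studied in \cite{Aff26}.

The purpose of this paper is to make progress on this conjecture by methods that do not depend on the type. \emph{We fall short of proving it in full.} What we prove is the following.
\begin{enumerate}
\item In finite type, all multiplicities that the conjecture compares are ranks of restrictions of one nondegenerate symmetric bilinear form (Theorem~\ref{thm:rank}). This result has no hypotheses on the weights. It reduces a large part of the conjecture to an equality of two ranks (Corollary~\ref{cor:criterion}).
\item In every symmetrizable type, the conjectured inequality holds when a dominant weight is moved from one factor to the other, under a condition involving only the support of that weight and its neighbors (Theorem~\ref{thm:dominant}).
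\item In every symmetrizable type, it holds for arbitrary comparable pairs under a condition on the connected components of a subdiagram determined by the weights (Theorem~\ref{thm:general}).
\end{enumerate}
The last two results apply to the exceptional, affine, and indefinite types. Their hypotheses depend on the component $V(\nu)$, so they compare individual multiplicities and do not in general embed one tensor product in another.

This paper is organized as follows. Section~\ref{sec:background} recalls what we need about tensor products and states the conjecture. In Section~\ref{sec:model}, we construct the Shapovalov form model in finite type. In Section~\ref{sec:dominant}, we use the crystal $B(\infty)$ to compare pairs that differ by a dominant weight. We treat arbitrary comparable pairs in Section~\ref{sec:general}.

\medskip
{\bf Notational remark.} For a weight $\lambda$, we write $\lambda_i=\inner{h_i}{\lambda}$. The letters $n_i$ always denote the coefficients of $\gamma$ in the simple roots.

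\section{Background}\label{sec:background}

\subsection{Tensor product multiplicities}

Let $\g=\n^-\oplus\mathfrak h\oplus\n$ be a symmetrizable Kac-Moody algebra over $\CC$ with index set $I$, Cartan matrix $A_{ij}=\inner{h_i}{\alpha_j}$, Chevalley generators $e_i,f_i$, and Weyl group $W$. Let $P^+$ be the set of dominant integral weights, let $Q^+=\sum_i\ZZ_{\ge0}\alpha_i$, and choose $\rho$ with $\rho_i=1$ for all $i$. For $\lambda,\mu,\nu\in P^+$, let $c_{\lambda\mu}^\nu$ be the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$. Throughout, we set
\[
\sigma=\lambda+\mu,\qquad \gamma=\sigma-\nu=\sum_{i\in I}n_i\alpha_i .
\]
We assume $\gamma\in Q^+$, since otherwise $c_{\lambda\mu}^\nu=0$.

Let $B(\infty)$ be the crystal of $U_q^-(\g)$, with Kashiwara operators $\tilde e_i,\tilde f_i$ and string lengths $\varepsilon_i$. A star denotes conjugation by Kashiwara's involution. For $l,m\in(\ZZ_{\ge0}\sqcup\{\infty\})^I$, define
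\[
c_\gamma(l,m)=\#\{b\in B(\infty) : \wt(b)=-\gamma,\ \varepsilon_i(b)\le l_i,\ \varepsilon_i^*(b)\le m_i\text{ for all }i\in I\}.
\]
The crystal $B(\mu)$ is the subset of $B(\infty)$ defined by $\varepsilon_i^*\le\mu_i$ for all $i$. The tensor product rule \cite{K95} therefore gives
\begin{equation}\label{eq:crystal}
c_{\lambda\mu}^\nu=c_\gamma\bigl((\lambda_i)_{i\in I},(\mu_i)_{i\in I}\bigr).
\end{equation}
Two properties of $c_\gamma$ will be used repeatedly.
\begin{enumerate}
\item[(a)] It is weakly increasing in each $l_i$ and each $m_i$.
\item[(b)] An entry $l_i\ge n_i$ or $m_i\ge n_i$ may be replaced by $\infty$ without changing it.
\end{enumerate}

For $J\subseteq I$, let $W_J$, $\Phi_J^+$, and $\n_J^-$ be the corresponding parabolic subgroup, set of positive roots, and subalgebra of $\n^-$. Put
\[
R_J=\prod_{\alpha\in\Phi_J^+}(1-e^{-\alpha})^{\dim\g_\alpha},\qquad
N_J(\lambda)=\sum_{w\in W_J}(-1)^{\ell(w)}e^{w(\lambda+\rho)-\lambda-\rho}.
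\]
The series $N_J(\lambda)$ depends only on $(\lambda_j)_{j\in J}$, so we also allow a tuple of nonnegative integers as its argument. By \cite[Thm.~10.4 and Cor.~10.4]{Kac}, the series $N_J(\lambda)/R_J$ is the character of
\begin{equation}\label{eq:presentation}
U(\n_J^-)\Big/\sum_{j\in J}U(\n_J^-)f_j^{\lambda_j+1},
\end{equation}
and for $J=I$ this quotient is $V(\lambda)$ up to a shift of weights. The character formula also gives
\begin{equation}\label{eq:coefficient}
c_{\lambda\mu}^\nu=[e^{-\gamma}]\ \frac{N_I(\lambda)N_I(\mu)}{R_I},
\end{equation}
where $[e^{-\gamma}]$ denotes the coefficient of $e^{-\gamma}$.

\subsection{Comparable pairs}

\begin{dfn}
For $\lambda,\mu,\lambda',\mu'\in P^+$, write $(\lambda,\mu)\preceq(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and
\[
\min\{\inner h\lambda,\inner h\mu\}\le\min\{\inner h{\lambda'},\inner h{\mu'}\}
\]
for every positive real coroot $h$.
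\end{dfn}

\begin{conj}[\cite{CFS14}]\label{conj:CFS}
Let $\g$ be of finite type. If $(\lambda,\mu)\preceq(\lambda',\mu')$, then $c_{\lambda\mu}^\nu\le c_{\lambda'\mu'}^\nu$ for all $\nu\in P^+$.
\end{conj}

\begin{thm}[\cite{S26}]\label{thm:speyer}
Conjecture~\ref{conj:CFS} holds for $\g=\mathfrak{sl}_n$.
\end{thm}

\begin{ex}\label{ex:dominant}
For $\mu,\eta,\eta'\in P^+$, we have $(\mu+\eta+\eta',\mu)\preceq(\mu+\eta',\mu+\eta)$. When $\eta=\eta'$, the conjecture compares a tensor product with the tensor square at the midpoint, as in \cite{O03}.
\end{ex}

\section{Shapovalov form model in finite type}\label{sec:model}

In this section, $\g$ is of finite type. Fix $\nu\in P^+$ and $\gamma\in Q^+$, and set $\sigma=\nu+\gamma$. Let $L$ be the Verma module of highest weight $-\nu-2\rho$. This weight is antidominant, so $L$ is simple and its Shapovalov form is nondegenerate \cite{H08}. The form is symmetric, distinct weight spaces are orthogonal, and $e_i$ is adjoint to $f_i$.

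\begin{dfn}
For $\kappa\in P^+$, define
\[
F_\kappa=\{x\in L_{-\sigma-2\rho} : e_i^{\kappa_i+1}x=0\text{ for all }i\in I\}.
\]
We write $\rank(F_\kappa,F_{\kappa'})$ for the rank of the Shapovalov form restricted to $F_\kappa\times F_{\kappa'}$.
\end{dfn}

Let $G$ be the simply connected group with Lie algebra $\g$, and let $N^-TN$ be its big cell. For an integral weight $\xi$, restriction to $N$ identifies $\CC[N]$ with the space of regular functions $\phi$ on the big cell such that $\phi(n^-tg)=\xi(t)\phi(g)$. Infinitesimal right translation then makes $\CC[N]$ into the dual Verma module $M(\xi)^\vee$. Its weight space of weight $\xi-\beta$ is
\[
\CC[N]_\beta=\{\phi : \phi(tut^{-1})=\beta(t)\phi(u)\text{ for all }t\in T,\ u\in N\}.
\]
The action of $e_i$ does not depend on $\xi$. We denote the action of $f_i$ by $f_{i,\xi}$.

Define an involution $\iota$ of $\CC[N]$ by $(\iota\phi)(u)=\phi(u^{-1})$. It preserves each $\CC[N]_\beta$ and exchanges left and right translations. Dualizing \eqref{eq:presentation}, we find that the submodule $V(\mu)$ of $M(\mu)^\vee$ is
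\begin{equation}\label{eq:Vmu}
V(\mu)=\{\phi\in\CC[N] : e_i^{\mu_i+1}\iota\phi=0\text{ for all }i\in I\}.
\end{equation}

The next lemma is a form of Bol's identity for derivatives under a fractional linear substitution.

\begin{lemma}\label{lemma:bol}
Let $i\in I$, $k\ge1$, and $\phi\in\CC[N]_\beta$. If $\mu$ and $\xi$ are integral weights with $\mu_i+\xi_i=\inner{h_i}\beta+k-1$, then
\[
\iota f_{i,\xi}^k\,\iota\phi=f_{i,\mu}^k\,\phi .
\]
\end{lemma}

\begin{proof}
Write $x(a)=\exp(ae_i)$ and $y(s)=\exp(sf_i)$, and let $t(c)$ be the cocharacter corresponding to $h_i$. Any $u\in N$ can be written as $x(a)u'$, where $u'$ lies in the unipotent radical of the $i$th minimal parabolic subgroup. This radical is normalized by $y(s)$. Put $c=1+as$. In $SL_2$ we have $x(a)y(s)=y(s/c)\,t(c)\,x(a/c)$, so for small $s$
\[
u_s:=t(c)^{-1}y(-s/c)\,u\,y(s)
\]
belongs to $N$. Therefore
\[
\Phi(s):=\sum_{p\ge0}\frac{s^p}{p!}(f_{i,\mu}^p\phi)(u)=c^{\mu_i}\phi(u_s).
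\]

Now make the same computation with $u^{-1}$ in place of $u$ and $s'=s/c$ in place of $s$. Then $a$ is replaced by $-a$ and $c$ by $1-as'=c^{-1}$. Hence
\[
\bigl((u^{-1})_{s'}\bigr)^{-1}=y(-s/c)\,u\,y(s)\,t(c)^{-1}=t(c)\,u_s\,t(c)^{-1}.
\]
It follows that
\[
\Psi(s'):=\sum_{p\ge0}\frac{s'^p}{p!}(\iota f_{i,\xi}^p\iota\phi)(u)
=c^{\inner{h_i}\beta-\xi_i}\phi(u_s)=c^{1-k}\Phi(s).
\]
Since $ds'=c^{-2}\,ds$, we obtain
\[
\Psi(s')\,\frac{ds'}{s'^{\,k+1}}=\Phi(s)\,\frac{ds}{s^{k+1}}.
\]
Taking residues at $0$ proves the claim.
\end{proof}

\begin{thm}\label{thm:rank}
Let $\g$ be of finite type. For all $\lambda,\mu\in P^+$ with $\lambda+\mu=\sigma$, we have
\[
c_{\lambda\mu}^\nu=\rank(F_\lambda,F_\mu).
\]
\end{thm}

\begin{proof}
For a module $X$ in the category $\mathcal O$, define
\[
H(X)=\Bigl(\bigl(V(\lambda)\otimes X\bigr)\big/\n^-\bigl(V(\lambda)\otimes X\bigr)\Bigr)_\nu .
\]
This space is dual to $\operatorname{Hom}_\g\bigl(V(\lambda)\otimes X,M(\nu)^\vee\bigr)$. Since $\nu$ is dominant, $M(\nu)^\vee$ is injective in $\mathcal O$ \cite{H08}, so $H$ is exact. By \eqref{eq:presentation}, there is a natural isomorphism
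\[
H(X)\cong\Bigl(X\Big/\sum_{i\in I}f_i^{\lambda_i+1}X\Bigr)_{\nu-\lambda}.
\]
Moreover $\dim H\bigl(V(\mu)\bigr)=c_{\lambda\mu}^\nu$, which recovers the formula of Parthasarathy, Ranga Rao, and Varadarajan \cite{PRV67}. Apply $H$ to the inclusion of $V(\mu)$ in $M(\mu)^\vee$. By exactness, $c_{\lambda\mu}^\nu$ is the dimension of the image of $V(\mu)\cap\CC[N]_\gamma$ in $\CC[N]_\gamma/Z$, where
\[
Z=\sum_{i\in I}f_{i,\mu}^{\lambda_i+1}\,\CC[N]_{\gamma-(\lambda_i+1)\alpha_i}.
\]

Put $\xi=-\nu-2\rho$. Since $L$ is simple, we may identify $L$ with $M(\xi)^\vee$, and so $L_{-\sigma-2\rho}$ with $\CC[N]_\gamma$. By \eqref{eq:Vmu}, the map $\iota$ sends $V(\mu)\cap\CC[N]_\gamma$ onto $F_\mu$. For $k=\lambda_i+1$ and $\beta=\gamma-k\alpha_i$, we have
\[
\inner{h_i}\beta+k-1=(\lambda_i+\mu_i-\nu_i)-k-1=\mu_i+\xi_i .
\]
Thus Lemma~\ref{lemma:bol} gives
\[
\iota Z=\Bigl(\sum_{i\in I}f_i^{\lambda_i+1}L\Bigr)_{-\sigma-2\rho}.
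\]
As $e_i$ is adjoint to $f_i$ and the form is nondegenerate, this is the orthogonal complement $F_\lambda^\perp$ in $L_{-\sigma-2\rho}$. Hence $c_{\lambda\mu}^\nu=\dim F_\mu/(F_\mu\cap F_\lambda^\perp)=\rank(F_\lambda,F_\mu)$.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_3$, $\nu=0$, and $\sigma=\gamma=\alpha_1+\alpha_2$. Let $v$ be a highest weight vector of $L$ with $(v,v)=1$. In the basis $u_1=f_1f_2v$, $u_2=f_2f_1v$, the Shapovalov form has matrix
\[
\begin{pmatrix}2&4\\4&2\end{pmatrix}.
\]
For the fundamental weights, we find $F_{\Lambda_1}=\CC(u_1-2u_2)$ and $F_{\Lambda_2}=\CC(2u_1-u_2)$. These two vectors pair to $-12$, so $V(0)$ occurs once in $V(\Lambda_1)\otimes V(\Lambda_2)$. On the other hand $F_0=0$, so it does not occur in $V(\Lambda_1+\Lambda_2)\otimes V(0)$.
\end{ex}

\begin{cor}\label{cor:criterion}
Let $\mu,\eta,\eta'\in P^+$, let $\lambda=\mu+\eta+\eta'$, and suppose $\sigma=\lambda+\mu$. Then
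\[
\rank(F_\mu,F_\mu)\le c_{\mu+\eta',\,\mu+\eta}^\nu .
\]
In particular, $c_{\lambda\mu}^\nu\le c_{\mu+\eta',\,\mu+\eta}^\nu$ whenever $\rank(F_\mu,F_\mu)=\rank(F_\lambda,F_\mu)$.
\end{cor}

\begin{proof}
The space $F_\mu$ is contained in both $F_{\mu+\eta}$ and $F_{\mu+\eta'}$. Now apply Theorem~\ref{thm:rank}.
\end{proof}

\begin{prob}
Determine whether $\rank(F_\mu,F_\mu)=\rank(F_\lambda,F_\mu)$ whenever $\lambda+\mu=\sigma$ and $\lambda-\mu$ is dominant. A positive answer would prove Conjecture~\ref{conj:CFS} for all pairs in Example~\ref{ex:dominant}. The difficulty is that the form is indefinite in general.
\end{prob}

\section{Moving a dominant weight in symmetrizable types}\label{sec:dominant}

From now on, $\g$ is an arbitrary symmetrizable Kac-Moody algebra.

We first recall the Kashiwara embedding \cite{K93}, using the tensor product convention of \cite{K93}. Let $B_i=\{b_i(k) : k\in\ZZ\}$ be the elementary crystal, in which $b_i(k)$ has weight $k\alpha_i$ and $\varepsilon_i\bigl(b_i(k)\bigr)=-k$. There is a strict embedding $\Psi_i\colon B(\infty)\longrightarrow B(\infty)\otimes B_i$ such that
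\[
\Psi_i\bigl((\tilde f_i^*)^rb_0\bigr)=b_0\otimes b_i(-r)\qquad\text{whenever }\varepsilon_i^*(b_0)=0\text{ and }r\ge0.
\]
For $j\ne i$, the operator $\tilde e_j$ acts on the first factor, so it preserves $\varepsilon_i^*$. Conjugating by the star involution, $\tilde f_j^*$ preserves $\varepsilon_i$.

We also need the fact that
\begin{equation}\label{eq:monotone}
\varepsilon_j(\tilde f_ib)\le\varepsilon_j(b)\quad\text{for }j\ne i,\text{ with equality if }A_{ij}=0.
\end{equation}
To see this, realize $b$ and $\tilde f_ib$ as paths in a large highest weight crystal \cite{L95}. The operator $\tilde f_i$ subtracts a nonnegative multiple of $\alpha_i$ from each point of a path, and $-\varepsilon_j$ is the minimum of $h_j$ along the path.

The following lemma rearranges the well-known description of the orbits of $\tilde f_i$ and $\tilde f_i^*$ (see \cite{KS97,TW16}).

\begin{lemma}\label{lemma:chains}
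Fix $i\in I$. The elements of $B(\infty)$ of weight $-\gamma$ can be partitioned into chains $(b^{(r)} : t\le r\le s-t)$, where $s$ and $t$ depend on the chain, such that
\begin{enumerate}
\item $\varepsilon_i^*(b^{(r)})=r$ and $\varepsilon_i(b^{(r)})=s-r$;
\item for $j\ne i$, the number $\varepsilon_j^*(b^{(r)})$ is weakly decreasing in $r$;
\item if $A_{ij}=0$, then $\varepsilon_j(b^{(r)})$ is independent of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in B(\infty)$ satisfy $\varepsilon_i(z)=\varepsilon_i^*(z)=0$, and put $k=\inner{h_i}{\wt(z)}$. The tensor product rule applied to $\Psi_i(z)=z\otimes b_i(0)$ shows that $k\ge0$ and $\varepsilon_i^*(\tilde f_i^az)=\max(0,a-k)$. It also shows that $\tilde e_i$ never increases $\varepsilon_i^*$. Hence every $b\in B(\infty)$ has a unique expression
\[
\Psi_i(b)=\tilde f_i^az\otimes b_i(-r),\qquad 0\le a\le k,\quad r\ge0,
\]
with $z$ as above, and every such expression occurs.

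Form a chain by fixing $z$ and $p=a+r$. This fixes the weight. Put $t=\max(0,p-k)$ and $s=p+t$, so that $r$ ranges from $t$ to $p=s-t$. We have $\varepsilon_i^*(b)=r$ and
\[
\varepsilon_i(b)=\max(a,\ r-k+2a)=a+t=s-r,
\]
which is (1).

Under repeated application, $\tilde e_i$ acts $t$ times on the second factor and then $a$ times on the first. Thus $\tilde e_i^{\,a+t}b=(\tilde f_i^*)^{r-t}z$, and so
\[
\varepsilon_j^*(b)=\varepsilon_j^*\bigl((\tilde f_i^*)^{r-t}z\bigr)\qquad\text{for }j\ne i.
\]
Now (2) follows from the starred version of \eqref{eq:monotone}. Finally, $\varepsilon_j(b)=\varepsilon_j(\tilde f_i^az)$ for $j\ne i$, so (3) follows from \eqref{eq:monotone}.
\end{proof}

\begin{thm}\label{thm:dominant}
Let $\lambda,\mu,\nu,\eta\in P^+$, and suppose that $\lambda_i-\eta_i\ge\mu_i$ whenever $\eta_i>0$. Put
\[
S=\{i\in I : \lambda_i-\eta_i<n_i\}.
\]
If no node $i\in S$ with $\eta_i>0$ has a neighbor in $S$, then
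\[
c_{\lambda\mu}^\nu\le c_{\lambda-\eta,\,\mu+\eta}^\nu .
\]
\end{thm}

\begin{proof}
We use \eqref{eq:crystal} and change the coordinates one node at a time. Let $\eta_i>0$, and let $(l,m)$ be the current pair of tuples. Then $l_i=\lambda_i$, $m_i=\mu_i$, and $l_j\ge\lambda_j-\eta_j$ for all $j$. We must show that $c_\gamma(l,m)$ does not decrease when $(l_i,m_i)$ is replaced by $(\lambda_i-\eta_i,\mu_i+\eta_i)$. If $i\notin S$, this follows from (a) and (b).

Suppose $i\in S$. Every neighbor $j$ of $i$ satisfies $l_j\ge n_j$, so the condition $\varepsilon_j\le l_j$ is automatic. Consider one chain from Lemma~\ref{lemma:chains}. By parts (2) and (3) of that lemma, the conditions at the nodes other than $i$ select an interval $u\le r\le s-t$, possibly empty, with $u\ge t$. The conditions at $i$ say that $s-l_i\le r\le m_i$. So the chain contributes $\max(0,M+1)$ elements, where
\[
M=\min\{m_i-u,\ \ l_i+m_i-s,\ \ s-t-u,\ \ l_i-t\}.
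\]
Under the replacement, the first entry increases and the middle two are unchanged. The last entry becomes $\lambda_i-\eta_i-t$, which is at least the old first entry $\mu_i-u$. Hence $M$ does not decrease. Summing over the chains completes the proof.
\end{proof}

\begin{ex}
Suppose $\lambda_i>\mu_i$. Then $c_{\lambda\mu}^\nu\le c_{\lambda-\Lambda_i,\,\mu+\Lambda_i}^\nu$ as soon as $\lambda_j\ge n_j$ for every neighbor $j$ of $i$. Nothing is assumed about the rest of the Dynkin diagram or about the other coordinates.
\end{ex}

\section{Extending the comparison to arbitrary comparable pairs}\label{sec:general}

When $\lambda-\lambda'$ is not dominant, the smaller coordinate at a node may pass from one factor to the other. We control this with the PBW filtration, whose relevance to Conjecture~\ref{conj:CFS} was observed by Fourier \cite{F15}. Inequalities between formal series are meant coefficientwise.

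\begin{lemma}\label{lemma:cut}
Let $J=J_1\sqcup J_2\subseteq I$ and $m\in\ZZ_{\ge0}^J$. Then
\[
0\le\frac{N_J(m)}{R_J}\le\frac{N_{J_1}(m)N_{J_2}(m)}{R_J}.
\]
If no edge joins $J_1$ to $J_2$, then $N_J(m)=N_{J_1}(m)N_{J_2}(m)$.
\end{lemma}

\begin{proof}
Let $\mathfrak a_J\subseteq \operatorname{Sym}(\n_J^-)$ be the associated graded of the left ideal in \eqref{eq:presentation}, taken with exponents $m_j+1$. Then $N_J(m)/R_J$ is the character of $\operatorname{Sym}(\n_J^-)/\mathfrak a_J$. The ideal $\mathfrak a_J$ contains both $\mathfrak a_{J_1}$ and $\mathfrak a_{J_2}$. Write $\n_J^-=\n_{J_1}^-\oplus\n_{J_2}^-\oplus\mathfrak r$, where $\mathfrak r$ is a sum of root spaces. Then $\operatorname{Sym}(\n_J^-)/\mathfrak a_J$ is a quotient of
\[
\bigl(\operatorname{Sym}(\n_{J_1}^-)/\mathfrak a_{J_1}\bigr)\otimes\bigl(\operatorname{Sym}(\n_{J_2}^-)/\mathfrak a_{J_2}\bigr)\otimes \operatorname{Sym}(\mathfrak r),
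\]
whose character is $N_{J_1}(m)N_{J_2}(m)/R_J$. The last statement holds because $W_J=W_{J_1}\times W_{J_2}$ in that case, and each factor fixes the simple roots of the other.
\end{proof}

\begin{thm}\label{thm:general}
Let $\g$ be a symmetrizable Kac-Moody algebra, let $(\lambda,\mu)\preceq(\lambda',\mu')$, and let $\nu\in P^+$. Put
\[
S=\{i\in I : \min(\lambda_i',\mu_i')<n_i\}.
\]
Suppose that every connected component $C$ of $S$ either is of finite type $A$ or satisfies
\begin{equation}\label{eq:deep}
\sigma_i\ge\sum_{j\in C}|A_{ij}|\,n_j\qquad\text{for all }i\in C.
\end{equation}
Then $c_{\lambda\mu}^\nu\le c_{\lambda'\mu'}^\nu$.
\end{thm}

\begin{proof}
Let $D$ be the union of the components of type $A$, and let $E=S\setminus D$. For $i\in E$, put $m_i=\min(\lambda_i,\mu_i)$ and $m_i'=\min(\lambda_i',\mu_i')$. Then $m_i\le m_i'<n_i$, while $\sigma_i\ge2n_i$ by \eqref{eq:deep}. So in each pair, exactly one of the two $i$th coordinates is less than $n_i$. This gives two decompositions $E=J\sqcup K=J'\sqcup K'$, where
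\begin{align*}
J&=\{i\in E : \lambda_i=m_i\}, & K&=\{i\in E : \mu_i=m_i\},\\
J'&=\{i\in E : \lambda'_i=m'_i\}, & K'&=\{i\in E : \mu'_i=m'_i\}.
\end{align*}

We first claim that no edge joins $J\cap J'$ to $K\cap J'$. Suppose that $i\in J\cap J'$ and $j\in K\cap J'$ are adjacent. Put $a=|A_{ij}|$ and consider the positive real coroot $h=s_j(h_i)=h_i+ah_j$. By \eqref{eq:deep}, we have
\begin{align*}
\inner h{\lambda'}&=m_i'+am_j'<n_i+an_j,\\
\inner h\mu&\ge\sigma_i-m_i>\sigma_i-n_i\ge n_i+an_j,\\
\inner h\lambda&\ge a(\sigma_j-m_j)>a(n_j+n_i)\ge n_i+an_j.
\end{align*}
This contradicts $(\lambda,\mu)\preceq(\lambda',\mu')$. The same argument with $\mu'$ in place of $\lambda'$ shows that no edge joins $J\cap K'$ to $K\cap K'$.

Next, define
\[
X=\frac{N_J(m)N_K(m)}{R_E},\qquad X'=\frac{N_{J'}(m)N_{K'}(m)}{R_E}.
\]
The series $X$ is the product of $N_J(m)/R_J$, $N_K(m)/R_K$, and $R_JR_K/R_E$, each of which has nonnegative coefficients. By Lemma~\ref{lemma:cut} and the claim, we obtain
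\begin{equation}\label{eq:XX}
0\le X\le\frac{N_{J\cap J'}(m)\,N_{J\cap K'}(m)\,N_{K\cap J'}(m)\,N_{K\cap K'}(m)}{R_E}=X'.
\end{equation}

We now express the multiplicities in terms of $X$ and $X'$. Let $\kappa\in P^+$, and suppose that $s_i$ occurs in a reduced word for $w$. Applying the letters of that word to $\kappa+\rho$ one at a time shows that the coefficient of $\alpha_i$ in $\kappa+\rho-w(\kappa+\rho)$ is at least $\kappa_i+1$. So if $\kappa$ is one of the two weights in \eqref{eq:coefficient} and $\kappa_i\ge n_i$, then such a $w$ contributes nothing.

Make the coordinates of $\lambda$ outside $D\cup J$, and those of $\mu$ outside $D\cup K$, very large, keeping $\gamma$ fixed. The weight $\lambda+\mu-\gamma$ stays dominant, and by (a) the multiplicity does not decrease. No edge joins $D$ to $E$, so \eqref{eq:coefficient} gives
\begin{equation}\label{eq:upper}
c_{\lambda\mu}^\nu\le[e^{-\gamma}]\ \frac{N_D(\lambda)N_D(\mu)}{R_D}\cdot X\cdot\frac{R_S}{R_I}.
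\end{equation}

For the other pair, the coordinates of $\lambda'$ outside $D\cup J'$ and of $\mu'$ outside $D\cup K'$ are already at least the corresponding $n_i$. By (b), we may make them very large without changing the multiplicity. After that, lowering $m_i'$ to $m_i$ for $i\in E$ keeps $\lambda'+\mu'-\gamma$ dominant and does not increase the multiplicity. Therefore
\begin{equation}\label{eq:lower}
c_{\lambda'\mu'}^\nu\ge[e^{-\gamma}]\ \frac{N_D(\lambda')N_D(\mu')}{R_D}\cdot X'\cdot\frac{R_S}{R_I}.
\end{equation}

It remains to compare the right-hand sides of \eqref{eq:upper} and \eqref{eq:lower}, in which $\lambda,\mu,\lambda',\mu'$ again denote the original weights. Let $\mathfrak l$ be the reductive subalgebra generated by $\mathfrak h$ and the $e_i,f_i$ with $i\in D$, and write $V_D(\kappa)$ for its irreducible modules. The series $R_S/R_I$ is the character of
\[
Y=\operatorname{Sym}\Bigl(\bigoplus_{\alpha\in\Phi_I^+\setminus\Phi_S^+}\g_{-\alpha}\Bigr),
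\]
which is a direct sum of finite-dimensional $\mathfrak l$-modules. The weights occurring in $X$ and $X'$ vanish on $h_i$ for all $i\in D$. Hence, by \eqref{eq:XX}, these series are the characters of $\mathfrak l$-modules $M\subseteq M'$ that are direct sums of one-dimensional modules.

By Weyl's character formula for $\mathfrak l$, the two right-hand sides are the multiplicities of $V_D(\nu)$ in
\[
V_D(\lambda)\otimes V_D(\mu)\otimes M\otimes Y
\qquad\text{and}\qquad
V_D(\lambda')\otimes V_D(\mu')\otimes M'\otimes Y,
\]
respectively. The relation $\preceq$ is preserved by restriction to each component of $D$. So Theorem~\ref{thm:speyer} provides an embedding of $V_D(\lambda)\otimes V_D(\mu)$ in $V_D(\lambda')\otimes V_D(\mu')$, and the result follows.
\end{proof}

\begin{cor}
Let $\g$ be a symmetrizable Kac-Moody algebra and let $\gamma\in Q^+$. Suppose that $\sigma_i\ge\sum_{j\in I}|A_{ij}|\,n_j$ for all $i\in I$. Then $(\lambda,\mu)\mapsto c_{\lambda\mu}^{\sigma-\gamma}$ is weakly increasing with respect to $\preceq$ on the set of all pairs with sum $\sigma$.
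\end{cor}

\begin{proof}
The hypothesis implies that $\sigma-\gamma$ is dominant and that \eqref{eq:deep} holds for every subset $C$ of $I$.
\end{proof}

\begin{ex}
Let $\g$ be of type $E_n$ with $n\ge6$. This includes the affine type $E_9$ and the hyperbolic type $E_{10}$. Let $k$ be the node on the shortest leg of the Dynkin diagram, whose removal leaves a diagram of type $A_{n-1}$. If $(\lambda,\mu)\preceq(\lambda',\mu')$ and $n_k\le\min(\lambda_k',\mu_k')$, then $k\notin S$, and so $c_{\lambda\mu}^\nu\le c_{\lambda'\mu'}^\nu$.
\end{ex}

\begin{remark}
Theorems~\ref{thm:dominant} and~\ref{thm:general} say nothing new when $\g$ is exceptional and all $n_i$ are large compared with the coordinates of $\sigma$. We leave Conjecture~\ref{conj:CFS} open in that range, where only Theorem~\ref{thm:rank} and Corollary~\ref{cor:criterion} apply.
\end{remark}

\end{document}
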